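\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\varepsilon}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[defin]{Remark}
\newtheorem{example}[defin]{Example}

\begin{document}
\title{Ask a Random Expert Again\\ The Robust Aggregation of Substitutable Signals by Conversation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An aggregator who polls $k$ experts once can guarantee only a $\Theta(1/k)$ fraction of the value of their information, even under the projective substitutes condition of Neyman and Roughgarden. We study what conversation adds. Under projective substitutes it adds almost nothing: no protocol of bounded length guarantees more than $4/k$. We then introduce a condition, \emph{$\kappa$-public substitutes}, under which conversation recovers nearly everything, and we characterize the information structures that satisfy it. Our main result concerns the strategy of repeatedly asking a random expert who has heard the earlier answers. This strategy attains an approximation ratio of $1-\eps$ within $k\sqrt{\kappa/\eps}$ answers, and no protocol that elicits beliefs, of any order, is faster by more than a constant factor. With no assumption on the information structure, its error after $T$ answers exceeds that of any additive rule by $O(k^2/T^2)$. Thus ordinary Bayesian updating achieves the accelerated rate for which optimization algorithms use momentum. The same idea gives rates for repeated averaging and for experts who exchange forecasts on an arbitrary network.
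\end{abstract}

\section{Introduction}
Suppose that you run a hospital and must estimate how many flu patients will be admitted this winter. An epidemiologist tells you 900, an analyst who tracks pharmacy sales tells you 1,300, and a machine learning model says 1,100. You could combine these numbers and stop. You could also pass each answer along to the next expert, let them reconsider, and keep going. How much more would you learn, and how long would it take?

Neyman and Roughgarden \cite{NR22} gave a framework for the first option. An adversary picks the \emph{information structure}, which is the joint distribution of the unknown quantity $Y$ and the signals of $k$ experts. An aggregate is scored by its \emph{approximation ratio}: its improvement on the prior, as a fraction of the improvement available to someone who sees every signal. Under a condition called projective substitutes, averaging and extremizing beat a randomly chosen expert by a constant factor. However, the best possible ratio is $\Theta(1/k)$ \cite{NR22,Ney24}. With many experts, almost all of what they know is lost.

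The second option is the one taken by Delphi panels and prediction markets. Frongillo, Monroe, Neyman and Waggoner \cite{FMNW25} showed that additional questions can remove the loss when $Y$ is a sum of independent pieces, each seen by some of the experts. They left correlated signals open. We therefore ask: on what broad class of information structures can a conversation recover nearly all of the experts' knowledge, and what is the fastest way to hold that conversation?

\subsection{Our Results}
We compare against all \emph{belief protocols}. In such a protocol the aggregator adaptively chooses whom to ask and what to tell them, and an expert may report anything about their beliefs over $Y$ and the earlier reports. In Section~\ref{sec:prelims} we show that a new substitutes condition is needed, and we supply one.

\begin{itemize}[leftmargin=*]
\item \textbf{(Theorem~\ref{thm:proj}) Under projective substitutes, no conversation of bounded length guarantees a ratio above $4/k$.} This holds for belief protocols, and also for protocols that exchange any fixed number of arbitrary bits. So the one-shot guarantee of \cite{NR22} is within a constant factor of what any amount of discussion can promise.

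\item \textbf{(Theorem~\ref{thm:rep}) An information structure satisfies $\kappa$-public substitutes exactly when the ideal forecast is a monotone Lipschitz function of an additive score of bounded size.} The condition itself says that a published forecast cannot be far from ideal unless individual experts expect to disagree with it. The signals may be arbitrarily correlated.
\end{itemize}

\noindent In Section~\ref{sec:seq} the experts speak one at a time. This section contains our main result.

\begin{itemize}[leftmargin=*]
\item \textbf{(Theorem~\ref{thm:main}) Asking $T$ random experts in turn, and trusting the last, attains a ratio of at least $T^2/(T^2+\kappa k^2)$.} Each expert thus speaks $\sqrt{\kappa/\eps}$ times on average before the ratio reaches $1-\eps$, however many experts there are. On \emph{every} information structure, the same strategy competes with every additive rule at rate $k^2/T^2$.

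Bounding the progress of each answer separately would give $\kappa k/\eps$ answers. We instead consider the whole conversation at once. The corrections that one expert makes at different times are mutually orthogonal, so they cannot all be strongly correlated with the same function of that expert's signal.

\item \textbf{(Theorem~\ref{thm:lower}) No belief protocol is faster by more than a constant factor.} This holds even if the aggregator knows the information structure, picks speakers adaptively, and elicits entire distributions.
\end{itemize}

\noindent In Section~\ref{sec:sim} the experts speak simultaneously.

\begin{itemize}[leftmargin=*]
\item \textbf{(Theorem~\ref{thm:avg}) Repeatedly publishing the average forecast attains a ratio of $1-\eps$ in $\sqrt{\kappa k/\eps}$ rounds.} This is again optimal up to a constant factor.

\item \textbf{(Theorem~\ref{thm:net}) On any network of diameter $d$, experts who share forecasts with their neighbors all attain a ratio of $1-\eps$ in $O(d\sqrt{\kappa k/\eps})$ rounds.} For independent Gaussian measurements of a Gaussian $Y$, this improves to $O(\sqrt{kd/\eps})$.
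\end{itemize}

\noindent Figure~\ref{fig:results} collects these bounds. In none of our positive results does the aggregator need to know the prior, the information structure, or $\kappa$.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
Resource & Sufficient & Necessary for any belief protocol\\ \hline
Answers, one expert at a time & $k\sqrt{\kappa/\eps}$ & $\frac1{24}k\sqrt{\kappa/\eps}$\\
Rounds, all experts at once & $\sqrt{\kappa k/\eps}$ & $\frac14\sqrt{\kappa k/\eps}$\\
Rounds, on a network & $16d\sqrt{\kappa k/\eps}$ & $\frac14\sqrt{\kappa k/\eps}$
\end{tabular}
\caption{The cost of guaranteeing ratio $1-\eps$ under $\kappa$-public substitutes, up to rounding, for $k\ge2$, $\kappa\ge1$ and $\eps\le1/4$.}
\label{fig:results}
\end{figure}

\subsection{Related Work}
\paragraph{Robust aggregation} Our model and benchmark are those of \cite{NR22}, who build on the informational substitutes of \cite{CW16}. In the partial information model of \cite{SPU16}, \cite{FMNW25} design iterated-expectation queries and show that order about $\sqrt k$ is necessary and sufficient for linear rules. That model is one instance of $1$-public substitutes. Our protocols ask only for forecasts of $Y$, and they apply to correlated signals and to non-additive targets. Theorem~\ref{thm:proj} starts from the example of one common and $k$ private signals \cite{Ney24,FMNW25} and hides the common signal by secret sharing, a tool that \cite{NR22} used against weak substitutes.

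\paragraph{Agreement and accuracy} Experts who exchange forecasts come to agree \cite{GP82}, and do so quickly \cite{Aar05}, but they need not become accurate. Agreement does imply accuracy under rectangle substitutes for two experts \cite{FNW23}, and under conditional independence \cite{KS23}. The closest precedent for the assumption-free part of Theorem~\ref{thm:main} is \cite{CGG25}, who show that two Bayesians compete with the best bounded linear predictor on any prior. Their argument passes through approximate agreement, which ours avoids. In a related model, linear learners along a path see only their predecessor's prediction \cite{KRR26}. There the worst-case error decays no faster than inversely with the length of the path; see \cite{Pal26,BHH26} for sharper bounds. Our experts hear the whole history.

\paragraph{Markets and networks} Repeated announcement of an average goes back to \cite{MP86}, and \cite{FFPS05} show that it computes threshold functions of $k$ bits in $k$ rounds. Ostrovsky \cite{Ost12} characterizes, in terms of additive functions, the securities for which markets aggregate information in the limit. Theorem~\ref{thm:rep} is in a similar spirit. On networks, conditionally independent signals are aggregated in the limit \cite{MST11}, and Gaussian measurements are aggregated exactly within $2kd$ rounds \cite{MOT16}.

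\paragraph{Acceleration} The orthogonality that we use is a form of the observation that Bayesians cannot predict the direction of their future disagreements \cite{Han02}. Deriving a $1/T^2$ rate from orthogonal gradients is an idea of Nemirovski \cite{Nem82}, and $k^2/T^2$ is the rate of accelerated coordinate descent \cite{Nes12}. Those algorithms are designed to accelerate. What is new here is that myopic Bayesian experts do so unprompted, although their updates are nonlinear. Our lower bounds adapt the chain constructions of \cite{NY83} and the division into independent blocks of \cite{WS16}.

\section{Preliminaries}\label{sec:prelims}
\subsection{Information Structures}
An information structure is a joint distribution of a square-integrable real variable $Y$ and signals $\sigma_1,\dots,\sigma_k$. The experts know this distribution, and expert $i$ sees $\sigma_i$. For $A,B\subseteq[k]$, let $Y_A:=\E[Y\mid(\sigma_i)_{i\in A}]$ and $Y_{B\to A}:=\E[Y_B\mid(\sigma_i)_{i\in A}]$. We write $Y_i$ for $Y_{\{i\}}$ and $\|X\|^2$ for $\E[X^2]$. All coin flips are independent of $Y$ and the signals.

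The ideal forecast is $Y_{[k]}$, and we assume that $V:=\Var(Y_{[k]})>0$. For an estimate $X$ computed from signals and coins, let
\[\gap(X):=\|Y_{[k]}-X\|^2=\|Y-X\|^2-\|Y-Y_{[k]}\|^2.\]
The \emph{approximation ratio} of $X$ is $1-\gap(X)/V$. We often use the Pythagorean theorem in the following form: if $X=\E[Y\mid\mathcal F]$ and $X'$ is $\mathcal F$-measurable, then $\|X-X'\|^2=\gap(X')-\gap(X)$.

An \emph{additive rule} is a sum $g=\sum_i g_i$, where $g_i$ is a square-integrable function of $\sigma_i$. Its \emph{size} is $\beta(g):=(\sum_i\Var g_i)^{1/2}$.

\begin{defin}[\cite{NR22}]
An information structure satisfies \emph{projective substitutes} if for all $A,B\subseteq[k]$ and $i\in[k]$,
\[\|Y_B-Y_{B\to A}\|^2\ge\|Y_{B\cup\{i\}}-Y_{B\cup\{i\}\to A\cup\{i\}}\|^2.\]
\end{defin}

\subsection{Protocols}
\begin{defin}
A \emph{belief protocol} has finitely many rounds. In each round the aggregator, using coins and earlier reports, chooses a set of experts and sends each a message. The message includes the list of sets chosen so far. Each chosen expert forms the conditional distribution of $Y$ and all reports from earlier rounds, given their signal and their message. They report any function of this distribution and the message. At the end the aggregator outputs a function of the reports and coins.
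\end{defin}

This covers all of the protocols in our positive results. It also covers the elicitable higher-order queries of \cite{FMNW25}, since the best answer to such a query depends only on the expert's beliefs about $Y$ and lower-order answers. By contrast, in a \emph{$T$-bit protocol} the experts write at most $T$ bits on a blackboard, each an arbitrary function of the writer's signal, the board and the coins. In our negative results a protocol of either kind may depend on the information structure.

\subsection{Conversation Under Projective Substitutes}
One might hope that projective substitutes, which helps a single poll, would help a long conversation much more. It does not.

\begin{theorem}\label{thm:proj}
For every $k\ge2$, $T\ge1$ and $\eta>0$, there is an information structure satisfying projective substitutes on which
\begin{enumerate}[label=(\roman*)]
\item every belief protocol has approximation ratio at most $4k/(k+1)^2$, and
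\item every $T$-bit protocol has approximation ratio at most $4k/(k+1)^2+\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_0,\dots,X_k$ be independent standard Gaussians, and let $Y=X_0+\dots+X_k$. Expert $i$ sees $s_i:=X_0+X_i$ and a \emph{share}. The shares are generated from $X_0$ and fresh randomness. Each single share is independent of $(X_0,\dots,X_k)$, but any two shares determine $X_0$. Appendix~\ref{app} constructs such shares and proves (ii).

For every nonempty $B$ we have $Y_B=X_0+\sum_{j\in B}X_j$. If $j\notin A$, then $X_j$ is independent of the signals in $A$ and of the other summands. Hence $\|Y_B-Y_{B\to A}\|^2\ge|B\setminus A|$. On the other hand, the experts in $A\cup\{i\}$ know $X_0+X_i$, and they know $X_j$ for every $j\in A\setminus\{i\}$. So
\[\|Y_{B\cup\{i\}}-Y_{B\cup\{i\}\to A\cup\{i\}}\|^2=|B\setminus(A\cup\{i\})|,\]
and projective substitutes holds.

For (i), we claim that all reports are functions of $s=(s_1,\dots,s_k)$ and the coins. Suppose this holds for the earlier rounds. Then expert $i$'s share is independent of $Y$, the earlier reports, the message and $s_i$, taken together. The share therefore has no effect on the next report, which proves the claim.

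So no belief protocol beats $\E[Y\mid s]$. By symmetry, this is the linear regression of $Y$ on $\sum_i s_i$. Its variance is $(2k)^2/(k^2+k)=4k/(k+1)$, while $V=k+1$.
\end{proof}

\subsection{Public Substitutes}
In this example the conversation settles on a poor forecast that no single expert can fault. Our condition rules that out.

A \emph{public signal} $\pi$ is any random variable generated from $\sigma_1,\dots,\sigma_k$ and coins. Let $Y_\pi:=\E[Y\mid\pi]$ and $Y_{\pi\to i}:=\E[Y_\pi\mid\sigma_i]$. Before seeing the forecast $Y_\pi$, expert $i$ expects it to be too low by $Y_i-Y_{\pi\to i}$.

\begin{defin}
An information structure satisfies \emph{$\kappa$-public substitutes} if for every public signal $\pi$,
\[\gap(Y_\pi)^2\le\kappa V\sum_{i=1}^k\|Y_i-Y_{\pi\to i}\|^2.\]
\end{defin}

For constant $\pi$ this reads $V\le\kappa\sum_i\Var(Y_i)$. With $\kappa=1$, that is the consequence of weak substitutes from which \cite{NR22} derive the $1/k$ guarantee for a random expert. Larger values of $\kappa$ allow some complementarity. The condition has the following concrete description.

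\begin{theorem}\label{thm:rep}
An information structure satisfies $\kappa$-public substitutes if and only if $Y_{[k]}=\varphi(g)$ almost surely, for some nondecreasing $1$-Lipschitz function $\varphi$ and some additive rule $g$ with $\beta(g)^2\le\kappa V$.
\end{theorem}

We call such a $g$ a \emph{witness}. The proof is in Appendix~\ref{app}.

\begin{example}\label{ex} \phantom{}
\begin{enumerate}[label=(\roman*)]
\item Let $Y$ be a sum of independent pieces, and let each expert see some of them. Assigning each observed piece to one of its observers gives a witness with $\kappa=1$.
\item Let $Y$ be Gaussian, and let $\sigma_i$ be $Y$ plus independent Gaussian noise. Then $Y_{[k]}$ is additive with nonnegatively correlated summands, so again $\kappa=1$.
\item Let $Y\in\{0,1\}$, and let the signals be conditionally independent with square-integrable log-likelihood ratios $\ell_i$. The logistic function is $\frac14$-Lipschitz, so $g_i=\ell_i/4$ gives a witness. These summands are nonnegatively correlated, because $\E[\ell_i\mid Y]$ increases with $Y$ for every $i$.
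\end{enumerate}
\end{example}

\subsection{Two Lemmas}
The first lemma is a standard fact about calibrated forecasts. If such a forecast is inaccurate, then its error is correlated with any good additive rule.

\begin{lemma}\label{lem:corr}
Let $\pi$ be a public signal and $g$ an additive rule.
\begin{enumerate}[label=(\roman*)]
\item If $Y_{[k]}=\varphi(g)$ with $\varphi$ nondecreasing and $1$-Lipschitz, then $\gap(Y_\pi)\le\E[(Y-Y_\pi)g]$.
\item In every case, $\|Y-Y_\pi\|^2-\|Y-g\|^2\le2\,\E[(Y-Y_\pi)g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $g'$ be a conditionally independent copy of $g$ given $\pi$. Then
\[\E[(Y-Y_\pi)g]=\E\Cov(Y_{[k]},g\mid\pi)=\tfrac12\E[(\varphi(g)-\varphi(g'))(g-g')]\ge\tfrac12\|\varphi(g)-\varphi(g')\|^2=\gap(Y_\pi).\]
For (ii), since $Y-Y_\pi$ is orthogonal to $Y_\pi$, the left-hand side equals $2\E[(Y-Y_\pi)g]-\|g-Y_\pi\|^2$.
\end{proof}

The second lemma turns a bound on the whole conversation into a rate.

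\begin{lemma}\label{lem:seq}
Let $a_0\ge\dots\ge a_T>0$. Suppose that for all $w_1,\dots,w_T\ge0$,
\[\Big(\sum_{t=1}^T w_ta_{t-1}\Big)^2\le C\sum_{t=1}^T w_t^2(a_{t-1}-a_t).\]
Then $1/a_T\ge1/a_0+T^2/C$.
\end{lemma}

\begin{proof}
Taking a single nonzero weight shows that $a_{t-1}>a_t$. Now take $w_t=a_{t-1}/(a_{t-1}-a_t)$. Both sums then equal $\sum_t a_{t-1}^2/(a_{t-1}-a_t)$, so
\[C\ge\sum_{t=1}^T\frac{a_{t-1}^2}{a_{t-1}-a_t}\ge\sum_{t=1}^T\frac1{1/a_t-1/a_{t-1}}\ge\frac{T^2}{1/a_T-1/a_0}.\]
The last step is the Cauchy--Schwarz inequality.
\end{proof}

\section{The Sequential Setting}\label{sec:seq}
The \emph{repeated random expert strategy} works as follows. At step $t$, choose an expert $I_t$ uniformly at random, with replacement. Show them the history $\pi_{t-1}=(I_1,Z_1,\dots,I_{t-1},Z_{t-1})$, and record their forecast
\[Z_t:=\E[Y\mid\pi_{t-1},I_t,\sigma_{I_t}].\]
After $T$ steps, output $Z_T$. We set $Z_0:=\E[Y]$. The case $T=1$ is the random expert strategy of \cite{NR22}. In general this describes a prediction market in which myopic traders arrive at random.

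We show that \textbf{this strategy reaches ratio $1-\eps$ after $k\sqrt{\kappa/\eps}$ answers}, and that \textbf{every belief protocol needs a constant fraction of that many}.

\subsection{Positive Result for the Sequential Setting}
\begin{theorem}\label{thm:main}
The repeated random expert strategy has the following guarantees.
\begin{enumerate}[label=(\roman*)]
\item Under $\kappa$-public substitutes, $Z_T$ attains an approximation ratio of at least $\dfrac{T^2}{T^2+\kappa k^2}$.
\item On every information structure and for every additive rule $g$,
\[\|Y-Z_T\|^2\le\|Y-g\|^2+\frac{4k^2\beta(g)^2}{T^2}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
The history $\pi_t$ contains $Z_t$ and is known to the speaker at step $t$, so $Z_t=\E[Y\mid\pi_t]$. Let $D_t:=Z_t-Z_{t-1}$ be the correction made at step $t$. By the Pythagorean theorem,
\begin{equation}\label{eq:drop}
\|D_t\|^2=\gap(Z_{t-1})-\gap(Z_t).
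\end{equation}
The following lemma is the main step.

\begin{lemma}\label{lem:key}
For every additive rule $g$ and all weights $w_1,\dots,w_T\ge0$,
\[\sum_{t=1}^T w_t\,\E[(Y-Z_{t-1})g]\le k\,\beta(g)\Big(\sum_{t=1}^T w_t^2\|D_t\|^2\Big)^{1/2}.\]
\end{lemma}

Assume the lemma for now. For (i), let $g$ be a witness and put $a_t=\gap(Z_t)$, so that $a_0=V$. We may assume $a_T>0$. By Lemma~\ref{lem:corr}(i), Lemma~\ref{lem:key} and Equation~\ref{eq:drop}, the hypothesis of Lemma~\ref{lem:seq} holds with $C=k^2\kappa V$. Hence $V/a_T\ge1+T^2/(\kappa k^2)$, which is the claim.

For (ii), put $a_t=\|Y-Z_t\|^2-\|Y-g\|^2$. If $a_T\le0$ there is nothing to prove. Otherwise, Lemma~\ref{lem:corr}(ii) gives the hypothesis of Lemma~\ref{lem:seq} with $C=4k^2\beta(g)^2$, and so $a_T\le C/T^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $Y-Z_{t-1}$ has mean zero, we may assume that each $g_i$ has mean zero. Let $D_{t,i}:=D_t\mathbf 1\{I_t=i\}$ be the correction made by expert $i$ at step $t$.

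First, the speaker at step $t$ knows $g_i\mathbf 1\{I_t=i\}$, and $I_t$ is independent of $Y$, the signals and $\pi_{t-1}$. Therefore
\begin{equation}\label{eq:sample}
\E[D_{t,i}\,g_i]=\E[(Y-Z_{t-1})\,g_i\,\mathbf 1\{I_t=i\}]=\frac1k\,\E[(Y-Z_{t-1})\,g_i].
\end{equation}

Second, $\E[D_t\mid\pi_{t-1},I_t]=0$, and $D_{s,i}$ is a function of $\pi_{t-1}$ whenever $s<t$. So for each $i$, the variables $D_{1,i},\dots,D_{T,i}$ are mutually orthogonal.

Combining these facts and applying Cauchy--Schwarz twice, we get
\begin{align*}
\sum_t w_t\,\E[(Y-Z_{t-1})g]&=k\sum_i\E\Big[g_i\sum_t w_tD_{t,i}\Big]
\le k\sum_i\|g_i\|\Big(\sum_t w_t^2\|D_{t,i}\|^2\Big)^{1/2}\\
&\le k\,\beta(g)\Big(\sum_t w_t^2\sum_i\|D_{t,i}\|^2\Big)^{1/2}.
\end{align*}
Finally, $\sum_i\|D_{t,i}\|^2=\|D_t\|^2$.
\end{proof}

\begin{remark}[Variants] \phantom{}
\begin{enumerate}[label=(\roman*)]
\item \emph{Short conversations.} Under $\kappa$-public substitutes,
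\[\|D_t\|^2=\frac1k\sum_i\|\E[Y-Z_{t-1}\mid\sigma_i,\pi_{t-1}]\|^2\ge\frac{\gap(Z_{t-1})^2}{\kappa kV}.\]
So $1/\gap$ rises by at least $1/(\kappa kV)$ per step, giving a ratio of at least $T/(T+\kappa k)$. This one-step bound is the better one when $T<k$.

\item \emph{Rounded forecasts.} The result does not rely on hiding information in the digits of a real number. Suppose each speaker rounds their forecast to within $\delta$, and put $Z_t=\E[Y\mid\pi_t]$. Then $Z_t$ is within $\delta$ of the announced number and within $2\delta$ of the speaker's forecast. Equation~\ref{eq:sample} now holds up to an error of $2\delta\|g_i\|/k$. For a witness $g$, applying Lemma~\ref{lem:seq} to $a_t=\gap(Z_t)-2\delta\sqrt k\,\beta(g)$ gives
\[\gap(Z_T)\le k^2\beta(g)^2/T^2+2\delta\sqrt k\,\beta(g).\]

\item \emph{Log loss.} Let $Y\in\{0,1\}$. Let $a_t$ be the expected log loss of $Z_t$ minus that of the forecast with log odds $g$. With $h$ the binary entropy, the inequality $\log(1+e^g)\ge Z_tg+h(Z_t)$ gives $a_t\le\E[(Y-Z_t)g]$. Pinsker's inequality gives $a_{t-1}-a_t\ge2\|D_t\|^2$. Lemmas~\ref{lem:key} and~\ref{lem:seq} then give $a_T\le k^2\beta(g)^2/(2T^2)$ on every information structure.
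\end{enumerate}
\end{remark}

\subsection{Negative Result for the Sequential Setting}
\begin{theorem}\label{thm:lower}
Fix $k\ge2$, $\kappa\ge1$ and $T\ge1$. There is a Gaussian information structure satisfying $\kappa$-public substitutes on which every belief protocol that collects at most $T$ reports has approximation ratio at most
\[1-\frac{\kappa k^2}{2\kappa k^2+288\,T^2}.\]
\end{theorem}

The building block is a structure in which each piece of an expert's signal is useless until the previous piece has been discussed. Fix $m\ge2$ experts, an integer $n\ge1$ and a real $s>0$. Let
\[e_t:=\frac s{s+t}\quad(0\le t\le n),\qquad e_t:=0\quad(t>n),\qquad \Delta_t:=e_t-e_{t+1}.\]
For $0\le t\le n$, let $\zeta_t\sim N(0,1/\Delta_t)$. For $0\le t<n$, let $(\eta_{1,t},\dots,\eta_{m,t})$ be a centered Gaussian vector whose entries have variance $s$ and sum to zero. All of these variables and vectors are independent. Set $\zeta_{-1}=\eta_{i,-1}=\eta_{i,n}=0$.

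The \emph{chain} is the information structure in which expert $i$ sees $\sigma_i=(\sigma_{i,0},\dots,\sigma_{i,n})$, where
\[Y=\sum_{t=0}^n\Delta_t\zeta_t,\qquad \sigma_{i,t}=e_t(\zeta_t-\zeta_{t-1})+\eta_{i,t}+\eta_{i,t-1}.\]
We have $\Var Y=1$ and $\sum_t\sigma_{i,t}=Y+2\sum_t\eta_{i,t}$. So $g_i=\frac1m\sum_t\sigma_{i,t}$ gives
\begin{equation}\label{eq:chain}
g=Y,\qquad\beta(g)^2=(1+4ns)/m.
\end{equation}

\begin{lemma}\label{lem:chain}
Give independent copies of the chain to disjoint groups of experts, and let $Y$ be the sum of their targets. Consider a belief protocol with output $X$. Let $t_j$ be the number of rounds in which it consults some member of group $j$. Then $\|Y-X\|^2\ge\E\big[\sum_je_{t_j}\big]$.
\end{lemma}

\begin{proof}
First consider one chain. Let $\mathcal V_t$ be generated by all $\zeta_u$ and $\eta_{i,u}$ with $u<t$. Then $\Var(Y\mid\mathcal V_t)=e_t$, and $\sigma_{i,0},\dots,\sigma_{i,t}$ are $\mathcal V_{t+1}$-measurable. We claim that
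\begin{equation}\label{eq:late}
(\sigma_{i,u})_{u>t}\ \text{ is independent of }\ (Y,\mathcal V_t,\sigma_{i,0},\dots,\sigma_{i,t}).
\end{equation}
Everything is jointly Gaussian, so it suffices to check covariances. Since $\Cov(Y,\zeta_u)=1$ for $0\le u\le n$, we have $\Cov(Y,\sigma_{i,u})=0$ for $u\ge1$. For $u>t$, the variable $\sigma_{i,u}$ involves only indices at least $t$, so it is independent of $\mathcal V_t$. The one remaining covariance, for $t<n$, is
\[\Cov(\sigma_{i,t+1},\sigma_{i,t})=-e_te_{t+1}/\Delta_t+s=0.\]

Now fix a possible list of consulted sets for the first $q$ rounds, and let $E$ be the event that this list occurs. Let $\mathcal W$ be generated by the coins and by $\mathcal V_{t_j}$ in each chain $j$, where $t_j$ counts rounds in the list. We show by induction on $q$ that $E\in\mathcal W$ and that, on $E$, all reports so far are $\mathcal W$-measurable.

The case $q=0$ is trivial. Given the statement for $q$, the next set and the next messages are $\mathcal W$-measurable on $E$. Let $i$ be an expert in group $j$ who is consulted next. Their message tells them that $E$ occurred. By (\ref{eq:late}) and the independence of the chains, the coordinates $\sigma_{i,u}$ with $u>t_j$ do not affect their conditional distribution of $Y$ and the earlier reports. Their report is therefore a function of the message and of $(\sigma_{i,u})_{u\le t_j}$. It becomes measurable once $t_j$ is increased by one, which completes the induction.

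For a complete list, $X$ is $\mathcal W$-measurable on $E$. Hence
\[\E[(Y-X)^2\mathbf 1_E]\ge\E[\Var(Y\mid\mathcal W)\mathbf 1_E]=\Pr[E]\sum_je_{t_j}.\]
Summing over lists proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Form $p=\lfloor k/2\rfloor\ge k/3$ pairs, giving any leftover expert a constant signal. Give each pair a chain with
\[m=2,\qquad n=\max(1,\lfloor2T/p\rfloor),\qquad s=\frac{2\kappa-1}{4n}.\]
By Equation~\ref{eq:chain}, $Y=Y_{[k]}$ is an additive rule of squared size $\kappa p$, and $V=p$. So $\kappa$-public substitutes holds by Theorem~\ref{thm:rep}.

If $T<p/2$, then at least half of the pairs are never consulted, and Lemma~\ref{lem:chain} gives $\gap(X)/V\ge1/2$. Otherwise $n\le6T/k$ and $n+1>2T/p$. At least half of the pairs are then consulted at most $n$ times, so
\[\frac{\gap(X)}V\ge\frac{e_n}2=\frac12\cdot\frac{2\kappa-1}{2\kappa-1+4n^2}\ge\frac12\cdot\frac{\kappa}{\kappa+144\,T^2/k^2}.\qedhere\]
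\end{proof}

\section{The Simultaneous Setting}\label{sec:sim}
We now let all experts speak at once, and we count rounds. There is no longer a single running forecast whose corrections are orthogonal. In each of the two protocols below, we find another orthogonal sequence to take its place.

\subsection{Repeated Averaging}
In round $t$ of \emph{repeated averaging}, each expert $i$ reports $X_{i,t}:=\E[Y\mid\sigma_i,M_1,\dots,M_{t-1}]$. The aggregator publishes only the average $M_t:=\frac1k\sum_iX_{i,t}$. The first round is the averaging strategy of \cite{NR22}.

\begin{theorem}\label{thm:avg}
Fix $r\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Under $\kappa$-public substitutes, $M_r$ attains an approximation ratio of at least $r^2/(r^2+\kappa k)$.
\item On every information structure, $\|Y-M_r\|^2\le\|Y-g\|^2+4k\beta(g)^2/r^2$ for every additive rule $g$.
\item For $k\ge2$ and $\kappa\ge1$, there is a structure satisfying $\kappa$-public substitutes on which every $r$-round belief protocol has ratio at most $8r^2/(8r^2+\kappa k)$.
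\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_t:=\E[Y\mid M_1,\dots,M_t]$ and $D_{t,i}:=X_{i,t}-P_{t-1}$. For $s<t$, expert $i$ knows $D_{s,i}$ in round $t$, and $M_s-P_{s-1}$ is public by then. Therefore
\[\sum_i\E[D_{t,i}D_{s,i}]=\sum_i\E[(Y-P_{t-1})D_{s,i}]=k\,\E[(Y-P_{t-1})(M_s-P_{s-1})]=0.\]
So the vectors $(D_{t,1},\dots,D_{t,k})$ are mutually orthogonal, although one expert's corrections need not be. We also have $\E[D_{t,i}g_i]=\E[(Y-P_{t-1})g_i]$. After centering each $g_i$, Cauchy--Schwarz gives
\[\sum_{t=1}^r w_t\,\E[(Y-P_{t-1})g]\le\beta(g)\Big(\sum_{t=1}^r w_t^2\sum_i\|D_{t,i}\|^2\Big)^{1/2}.\]
By the Pythagorean theorem and convexity,
\[\sum_i\|D_{t,i}\|^2=\sum_i\big(\gap(P_{t-1})-\gap(X_{i,t})\big)\le k\big(\gap(P_{t-1})-\gap(M_t)\big).\]
Moreover $\gap(M_t)\ge\gap(P_t)$. Parts (i) and (ii) now follow as in Theorem~\ref{thm:main}, using the sequence $P_0,\dots,P_{r-1},M_r$ and with $k$ in place of $k^2$.

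For (iii), apply Lemma~\ref{lem:chain} to a single chain with $m=k$, $n=r$ and $s=(\kappa k-1)/(4r)$. Equation~\ref{eq:chain} gives $\beta(g)^2=\kappa$. The gap is at least $e_r$, and $e_r\ge\kappa k/(\kappa k+8r^2)$ because $\kappa k\ge2$.
\end{proof}

\subsection{Conversation on a Network}
Finally, we remove the aggregator. The experts are the vertices of a connected graph of diameter $d$, known to all of them. In each round, every expert tells their current forecast to their neighbors. Let $X_i^t$ be the expected value of $Y$ given $\sigma_i$ and everything that expert $i$ has heard in the first $t$ rounds.

\begin{theorem}\label{thm:net}
Suppose that $\kappa$-public substitutes holds, with witness $g$. For every expert $v$ and every $r\ge1$,
\[\gap(X_v^r)\le\frac{256\,\kappa kd^2}{r^2}\,V.\]
If the summands $g_i$ are pairwise nonnegatively correlated, then also $\gap(X_v^r)\le256\,kd\Var(g)/r^2$.
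\end{theorem}

The second bound applies to all three cases of Example~\ref{ex}. In cases (i) and (ii) we have $\Var(g)=V$, so $16\sqrt{kd/\eps}$ rounds give ratio $1-\eps$.

\begin{proof}
Let $G_t:=\max_i\gap(X_i^t)$, which is nonincreasing in $t$. For an edge $e=(i,j)$, let $D_e^t:=X_i^t-X_j^t$.

We first bound the total disagreement along an edge. If $s<t$, then both endpoints know $D_e^s$ after round $t$. So $\E[D_e^sX_i^t]=\E[D_e^sY]=\E[D_e^sX_j^t]$, which shows that $D_e^0,D_e^1,\dots$ are mutually orthogonal. The case of $D_e^t$ and round $t+1$ gives
\[\|D_e^t\|^2=\E\big[D_e^t\big((X_j^{t+1}-X_j^t)-(X_i^{t+1}-X_i^t)\big)\big].\]
Hence $\|D_e^t\|\le\|X_i^{t+1}-X_i^t\|+\|X_j^{t+1}-X_j^t\|$. Each expert's squared updates from time $s$ onward sum to at most $G_s$. By orthogonality and Minkowski's inequality, for every $n\ge1$,
\begin{equation}\label{eq:edge}
\Big\|\sum_{t=s}^{s+n-1}D_e^t\Big\|\le2\sqrt{G_s}.
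\end{equation}

Next, fix $v$ and a shortest-path tree with edges directed toward $v$. For a tree edge $e$, let $\Phi_e$ be the sum of $g_i$ over the experts whose path to $v$ uses $e$. Let $L$ be the maximum over $v$ of $\sum_e\sd(\Phi_e)$. By Lemma~\ref{lem:corr}(i), and telescoping along each path,
\[\gap(X_v^t)\le\sum_i\E[(Y-X_v^t)g_i]=\sum_i\E[(X_i^t-X_v^t)g_i]=\sum_e\E[D_e^t\,\Phi_e].\]
Sum this over $s\le t<s+n$ and apply Equation~\ref{eq:edge}, noting that $D_e^t$ has mean zero. Since $v$ was arbitrary,
\[n\,G_{s+n-1}\le2L\sqrt{G_s}.\]
Taking $s=n=1$ gives $G_1\le4L^2$. Taking $s=n$ gives $G_{2n}\le2L\sqrt{G_n}/n$. By induction, $G_n\le64L^2/n^2$ whenever $n$ is a power of two. Thus $G_r\le256L^2/r^2$ for all $r\ge1$.

It remains to bound $L$. Each path has at most $d$ edges, so $L\le d\sum_i\sd(g_i)\le d\sqrt{k\kappa V}$. Now suppose that the correlations are nonnegative. Then $\Var(\Phi_e)\le\Cov(\Phi_e,g)$, so
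\[\sum_e\Var(\Phi_e)\le d\sum_i\Cov(g_i,g)=d\Var(g).\]
The tree has fewer than $k$ edges, so Cauchy--Schwarz gives $L^2\le kd\Var(g)$.
\end{proof}

\subsection{Beyond Public Substitutes?}
Public substitutes is sufficient for fast aggregation, and our rates for it are optimal in the worst case in both the sequential and the broadcast settings. We do not claim that it is necessary for any particular information structure. It would be interesting to know whether the stronger substitutes notions of \cite{CW16} also yield acceleration, and whether the dependence on $d$ in Theorem~\ref{thm:net} is optimal. Finally, our experts report truthfully. We do not know what rate is possible when they can profit by withholding information, as in \cite{Ost12}.

\appendix
\section{Omitted Proofs}\label{app}
\begin{proof}[Construction of the shares, and proof of Theorem~\ref{thm:proj}(ii)]
Let $b=(b_1,b_2,\dots)$ be the binary digits of $F(X_0)$, where $F$ is the standard Gaussian distribution function. Let $p=\binom k2$, let $\delta<1$ be a power of two to be chosen later, and let
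\[N_l=2\big(pl+l+\log_2(1/\delta)\big).\]
For each pair $i<j$ and each level $l\ge1$, independently draw uniform $u,u'\in\mathbb F_2^{N_l}$ and $c\in\mathbb F_2$. Give $(u,c)$ to expert $i$ and $(u',c')$ to expert $j$, where $c'=c+\langle u,u'\rangle+b_l$. Whatever the value of $X_0$, each expert's share is uniform. Any two experts together recover every $b_l$, and hence $X_0$.

Let $\nu_b$ be the joint law of the shares given $X_0$, and let $\nu$ be the product of their uniform marginals. We claim that every product set $A=A_1\times\dots\times A_k$ satisfies
\begin{equation}\label{eq:box}
|\nu_b(A)-\nu(A)|\le\delta.
\end{equation}
The two laws have the same marginals. By approximating each $A_i$, we may therefore assume that $A$ depends on finitely many levels. On those levels, $\nu_b$ has density
\[\prod\big(1+(-1)^{c+c'+\langle u,u'\rangle+b_l}\big)\]
with respect to $\nu$, with one factor for each pair and level.

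Expand this product, and consider a nonconstant term whose highest level is $l$. Fix all variables except the vectors $u,u'$ of one of its factors at level $l$. Lindsey's lemma \cite{CG88} states that $|\E[f(u)f'(u')(-1)^{\langle u,u'\rangle}]|\le2^{-N/2}$ for independent uniform $u,u'\in\mathbb F_2^N$ and any functions $f,f'$ bounded by $1$ in absolute value. So the term contributes at most $2^{-N_l/2}$ to $|\nu_b(A)-\nu(A)|$. There are at most $2^{pl}$ such terms, and $\sum_l2^{pl-N_l/2}=\delta$. This proves (\ref{eq:box}).

Now fix a $T$-bit protocol with coins $\rho$ and transcript $\tau$. Let $\xi=X_0-\E[X_0\mid s]$. This is a centered Gaussian of variance at most $1$, independent of $(s,\rho)$. Since $Y=\sum_is_i-(k-1)X_0$, we have $Y-\E[Y\mid s]=-(k-1)\xi$. Let $W=\E[\xi\mid s,\rho,\tau]$.

For fixed $s$ and $\rho$, each of the at most $2^T$ transcripts $z$ arises from a product set $A_z$ of shares. Using $\E[\xi\mid s,\rho]=0$ and (\ref{eq:box}),
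\[\E|W|=\E\sum_z\Big|\E\big[\xi\,(\nu_b(A_z)-\nu(A_z))\,\big|\,s,\rho\big]\Big|\le2^T\delta.\]
By H\"older's and Jensen's inequalities,
\[\E W^2\le(\E|W|)^{2/3}(\E\xi^4)^{1/3}\le3^{1/3}(2^T\delta)^{2/3}.\]
No output is better than $\E[Y\mid s,\rho,\tau]$, whose variance is $4k/(k+1)+(k-1)^2\,\E W^2$. Dividing by $V=k+1$ and taking $\delta$ small enough completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\mathcal H$ be the Hilbert space of tuples $(g_1,\dots,g_k)$, where $g_i$ is a mean-zero square-integrable function of $\sigma_i$. Its norm is $\beta$. For a public signal $\pi$, let $U(\pi):=(Y_i-Y_{\pi\to i})_{i\in[k]}\in\mathcal H$. Then
\[\langle U(\pi),g\rangle=\E[(Y-Y_\pi)g]=\E\Cov(Y_{[k]},g\mid\pi).\]
If a witness exists, we may center it. Lemma~\ref{lem:corr}(i) and Cauchy--Schwarz then give $\gap(Y_\pi)\le\sqrt{\kappa V}\,\|U(\pi)\|$, which is $\kappa$-public substitutes.

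Conversely, assume $\kappa$-public substitutes, and let $\mathcal B$ be the closed ball of radius $\sqrt{\kappa V}$ in $\mathcal H$. Take public signals $\pi_1,\dots,\pi_n$ and a probability vector $w$. Draw $J\sim w$ and let $\pi=(J,\pi_J)$. Then $U(\pi)=\sum_jw_jU(\pi_j)$ and $\gap(Y_\pi)=\sum_jw_j\gap(Y_{\pi_j})$. The condition applied to $\pi$ says that
\[\max_{g\in\mathcal B}\ \sum_jw_j\big(\langle U(\pi_j),g\rangle-\gap(Y_{\pi_j})\big)\ge0.\]
This holds for every $w$. By the minimax theorem, one $g\in\mathcal B$ makes all $n$ brackets nonnegative. Since $\mathcal B$ is weakly compact and each constraint is weakly closed, one $g\in\mathcal B$ works for all public signals at once. That is,
\begin{equation}\label{eq:all}
\E\Cov(Y_{[k]},\,g-Y_{[k]}\mid\pi)\ge0\qquad\text{for every public signal }\pi.
\end{equation}

Let $\sigma'$ be an independent copy of the signal profile $\sigma$. Write $(x,y)$ and $(x',y')$ for the values of $(g,Y_{[k]})$ at $\sigma$ and $\sigma'$. Consider the symmetric event
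\[N=\{(y-y')(x-x')<(y-y')^2\}.\]
Define $\pi$ to announce whether $N$ occurred. Off $N$, it also reveals $\sigma$. On $N$, it reveals $\sigma$ and $\sigma'$ in uniformly random order. Off $N$, the conditional covariance in (\ref{eq:all}) is zero. On $N$, the posterior is uniform on the two profiles, so the conditional covariance is
\[\tfrac14\big((y-y')(x-x')-(y-y')^2\big)<0.\]
Hence $\Pr[N]=0$.

The inequality defining $N$ is an open condition on pairs of points in $\mathbb R^2$. It follows that any two points in the support of $(g,Y_{[k]})$ satisfy $(y-y')(x-x')\ge(y-y')^2$. The support is therefore the graph of a nondecreasing $1$-Lipschitz function on a subset of $\mathbb R$. Extending this function to all of $\mathbb R$ gives $\varphi$.
\end{proof}

\end{document}
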